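\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\begin{document}

\title{Arbitrary Density Dependent Spin-Orbit Coupling in Lattice Quantum Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter we show how to make the spin-orbit coupling of atoms in an
optical lattice an arbitrary function of the local density. A cycle of global
pulses acts on the spin and on a staggered on-site interaction. As a result,
the spin of a tunneling atom is rotated by any prescribed $SU(2)$-valued
function of the number of other atoms on the bond. The construction works for
bosons and fermions in any dimension, and needs neither a mean-field
approximation nor a spin polarization. For fermions in a chain, four steps
retain at least half of the bare tunneling, and we prove that no on-site drive
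can guarantee more. As applications, we obtain an exactly solvable chain whose
spin-momentum locking is reversed by changing the density alone, and a
two-dimensional Fermi gas whose coupling changes from the Rashba to the
Dresselhaus form. Both have an exact $Z_2$ symmetry at half filling. We also
show that the interaction assisted Raman process predicted by Hartree theory
does not occur in a cold Fermi gas.
\end{abstract}

\maketitle

Raman lasers can lock the spin of a neutral atom to its momentum, and this
synthetic spin-orbit (SO) coupling has been realized in both Bose and Fermi
gases~\cite{Lin,Wang,Cheuk}. It is a non-abelian gauge field, but one that is
fixed from outside. A gauge field acquires dynamics of its own if it depends on
the density of the atoms. For abelian fields this can be achieved with resonant
or modulated interactions~\cite{Keilmann,Rapp,Greschner,Bermudez,Cardarelli},
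and it has been demonstrated in several
experiments~\cite{Clark,Gorg,Frolian,Kwan}.

The non-abelian case is less developed. Xu, Deng, Zheng and Zhai~\cite{Xu}
proposed to activate the counter-rotating Raman process by modulating the
interaction. In their mean-field theory the SO coupling depends on the
magnetization, and it reverses at a point of emergent reflection symmetry. In
later lattice proposals, the occupations either rescale a given SO coupling at
the Gross-Pitaevskii level~\cite{Abdullaev}, or switch given spin-conserving
and spin-flipping hops on and off through a resonance between the interaction
and the Zeeman energy~\cite{Zhou,Cheng}. None of these schemes allows one to
choose the spin rotation freely for each density. In this letter we give a
scheme that does, determine its optimal strength for fermions in one dimension,
and prove that it reverses the SO coupling as a function of density. We combine
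two known tools, namely pulsed spin helices~\cite{Anderson,XuYouUeda} and an
interaction modulation that differs between two
sublattices~\cite{Greschner,Liu}. Optimal pulse sequences for
density-independent tunneling were found in Ref.~\cite{Kum}. In contrast to
gate-based simulation~\cite{Wei}, no site or bond has to be addressed
individually.

\textit{Setting.} We first explain why a new mechanism is needed for fermions.
With $\hbar=1$, the one-dimensional gas of Ref.~\cite{Xu} is described by
\begin{align}
\hat H_{\rm c}={}&\sum_{i=1}^N\Big(\frac{p_i^2}{2m_{\rm a}}
+\delta\sigma_i^z\Big)+\hat V(t)\notag\\
&+\frac{\Omega}{2}\big(\hat F_++e^{2i\omega t}\hat F_-+{\rm h.c.}\big),
\label{cont}
\end{align}
where $\hat F_\pm=\sum_ie^{\pm2ik_{\rm r}x_i}\sigma_i^+$ and
$\hat V=g\cos(2\omega t)\int\hat n_\uparrow\hat n_\downarrow dx$. The Hartree
approximation turns the Raman term into
$\mathcal J_0(\lambda M_z/2)\hat F_++\mathcal J_1(\lambda M_z/2)\hat F_-$.
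Here $\mathcal J_{0,1}$ are Bessel functions, $\lambda=gn_0/\omega$, $n_0$ is
the density and $M_z$ is the polarization. The net number of spin flips made by
the assisted process $\hat F_-$ is the change of
$\hat{\mathcal N}=\sum_i(\sigma_i^z-p_i/k_{\rm r})/4$. For a polarized Fermi
sea, Hartree theory gives
$\Delta\mathcal N/N\simeq[\Omega\mathcal J_1(\lambda/2)t/2]^2$ at short times,
independent of $\omega$ at fixed $\lambda$. We prove below that the exact
dynamics of fermions obeys
\begin{equation}
\frac{|\Delta\mathcal N|}{N}\le\frac{\Omega}{2\omega}
\big[1+(2k_{\rm r}v+|\delta|+\Omega)t\big]
\label{nogo}
\end{equation}
for every $g$, where $v$ is the largest root-mean-square velocity reached up to
time $t$. So the assisted process disappears at high frequency, unless the
kinetic energy per atom grows at least as $\omega^2$. The reason is that the
Fock term cancels the Hartree term, as it does in the clock shift of a Fermi
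gas~\cite{Zwierlein}. This objection does not apply to the bosonic case of
Ref.~\cite{Xu}.

We therefore let the interaction act on the tunneling rather than on a local
spin flip. Consider bosons or fermions in the lowest band of a $d$-dimensional
cubic lattice with unit spacing and open boundaries,
\begin{align}
\hat H(t)={}&-J\sum_{\bm r,\mu}\big(c^\dagger_{\bm r+\mu}c_{\bm r}
+{\rm h.c.}\big)+\sum_{\bm r}\big[U+\epsilon_{\bm r}u(t)\big]\hat D_{\bm r}
\notag\\
&+\sum_{\bm r}c^\dagger_{\bm r}\,\bm B_{\bm r}(t)\cdot\bm\sigma\,c_{\bm r}.
\label{lab}
\end{align}
Here $c_{\bm r}$ is a two-component spinor,
$\hat D_{\bm r}=\hat n_{\bm r}(\hat n_{\bm r}-1)/2$, and
$\epsilon_{\bm r}=\pm1$ on the two sublattices. The field $\bm B_{\bm r}$
describes Raman, radio-frequency or gradient pulses, and the drive has period
$T$. Our aim is the effective Hamiltonian
\begin{align}
\hat H_{\rm eff}={}&-\tilde J\sum_{\bm r,\mu}
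\big[c^\dagger_{\bm r+\mu}G_\mu(\hat m)c_{\bm r}+{\rm h.c.}\big]\notag\\
&+\sum_{\bm r}\big(U\hat D_{\bm r}
+c^\dagger_{\bm r}\,\bm b\cdot\bm\sigma\,c_{\bm r}\big),
\label{eff}
\end{align}
with $G_\mu(m)\in SU(2)$ and a uniform field $\bm b$. The operator
$\hat m=\hat n_{\bm r}+\hat n_{\bm r+\mu}$ stands between $c^\dagger$ and $c$,
so it counts the \emph{other} atoms on the bond.

\textit{Main Results and Experimental Predictions.} We state the results here
and derive them afterwards.

First, every choice of $G_\mu$ can be realized. Given $M\ge1$ and arbitrary
matrices $G_\mu(0),\dots,G_\mu(M)\in SU(2)$, there is an explicit pulse cycle
whose limit for $T\to0$ is Eq.~(\ref{eff}), with
\begin{equation}
\tilde J\ge\frac{J}{d\sqrt{2M}}.
\label{strength}
\end{equation}
The cycle has $2M$ steps for $d=1$ and at most $4Md$ steps otherwise, for any
system size. For fermions $M=2$ covers all states, so that $\tilde J\ge J/2$ in
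a chain. For bosons the prescription is obeyed on all bonds that hold at most
$M+1$ atoms.

Second, the factor $1/2$ is optimal. Throughout we take $0<\theta<\pi/2$. For
the chain with
\begin{equation}
G(m)=e^{i\theta(1-m)\sigma_z},
\label{chain}
\end{equation}
the cycle in Table~\ref{cycle} gives
\begin{equation}
\tilde J=\frac{J}{1+\sin\theta},
\label{opt}
\end{equation}
which tends to $J/2$ as $\theta\to\pi/2$. For fermions, no on-site drive gives
a larger period-averaged $\tilde J$, even with arbitrary potentials, fields and
interactions on every site. Moreover, a spatially uniform interaction always
gives $G(0)=G(2)$, so it cannot produce Eq.~(\ref{chain}) at all.

\begin{table}[t]
\caption{The optimal cycle for Eq.~(\ref{chain}). During step $l$ the
accumulated interaction phase is $\varphi_l$ and the accumulated spin rotation
on site $j$ is $e^{-iq_lj\sigma_z}$. The durations are in units of
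$T/[2(1+\sin\theta)]$. The pulses between the steps do not depend on $\theta$.}
\label{cycle}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Step $l$ & 0 & 1 & 2 & 3\\ \hline
$\varphi_l$ & $0$ & $\pi/2$ & $\pi$ & $3\pi/2$\\
$q_l$ & $0$ & $\pi/2$ & $\pi$ & $\pi/2$\\
Duration & $1+\cos\theta$ & $\sin\theta$ & $1-\cos\theta$ & $\sin\theta$
\end{tabular}
\end{ruledtabular}
\end{table}

Third, the density reverses the spin-momentum locking. For
$\bm b=(\Omega/2,0,\delta)$, the values $m=0$ and $m=2$ in Eq.~(\ref{chain})
give lattice versions of the two opposite SO couplings of Ref.~\cite{Xu}. For
$\bm b=0$ the fermionic chain is exactly solvable at every $U$ and every
filling. The predictions are explicit for the ground state at $U=0$, with
$\nu=n/2$ atoms of each spin $\sigma=\pm1$ per site. The Fermi points of
fermions, and the quasi-condensate momenta of bosons with hard-core repulsion
between equal spins, are
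\begin{equation}
k^\pm_{{\rm F}\sigma}=\pm\frac{\pi n}{2}+\sigma\theta(1-n),\qquad
k_\sigma=\sigma\theta(1-n).
\label{momenta}
\end{equation}
For both statistics the chirality $\chi=\langle\sigma_z\sin k\rangle$ per site
is
\begin{equation}
\chi=\frac2\pi\,(1-n)\sin\theta\,\sin\frac{\pi n}{2}.
\label{chi1}
\end{equation}
All of these shifts change sign at $n=1$, in an unpolarized gas and at a fixed
drive. They can be measured by spin-resolved time-of-flight imaging after a
whole number of cycles.

Fourth, the density can also change the form of the coupling. For fermions in
two dimensions, take
\begin{equation}
G_x=e^{i\theta\sigma_y},\qquad G_y(m)=e^{-i\theta(1-m)\sigma_x}.
\label{plane}
\end{equation}
At small $k$ and $\theta$ the SO term is proportional to
$k_x\sigma_y-(1-m)k_y\sigma_x$. This is the Rashba form for $m=0$, the
Dresselhaus form for $m=2$, and their equal mixture for $m=1$. No one-body
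gauge transformation removes the dependence on $m$, since it leaves
${\rm tr}[G_y(0)^\dagger G_y(1)]=2\cos\theta$ unchanged. Now let
$\chi=-\langle\sigma_x\sin k_y\rangle$ per site. For every $U$, $\bm b$ and
temperature,
\begin{equation}
\chi(2-n)=-\chi(n).
\label{odd}
\end{equation}
For $\bm b=0$ and $U>0$, every ground state of a large lattice with $n<1$
satisfies
\begin{equation}
\frac{\chi\sin\theta}{n}\ge\rho-1-\cos\theta-\pi^2n-\frac{32\tilde J}{U},
\label{sign}
\end{equation}
where $\rho=\sqrt{2+2\cos^2\theta}$. Since
$\rho^2-(1+\cos\theta)^2=(1-\cos\theta)^2>0$, the chirality at large $U$ is
strictly positive at low density and strictly negative near $n=2$. At small
inverse temperature $\beta$, and for all $n$, $U$ and $\bm b$,
\begin{equation}
\chi=\tfrac12\beta\tilde J\sin\theta\;n(2-n)(1-n)+O(\beta^2).
\label{hot}
\end{equation}

\textit{Method.} We remove the on-site drive exactly. Define
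$\varphi(t)=\int_0^tu\,dt'$, and let $R_{\bm r}(t)\in SU(2)$, with
$R_{\bm r}(0)=1$, be a chosen history of spin rotations. It is produced by
$\bm B_{\bm r}\cdot\bm\sigma=i\dot R_{\bm r}R^\dagger_{\bm r}
+R_{\bm r}(\bm b\cdot\bm\sigma)R^\dagger_{\bm r}$. Let $\hat{\mathcal U}(t)$ be
the evolution generated by $u(t)$ and by the first term of this field. Spin
rotations commute with $\hat D_{\bm r}$, and removing an atom lowers
$\hat D_{\bm r}$ by the number of atoms left behind. Hence
\begin{equation}
\hat{\mathcal U}^\dagger c_{\bm r}\,\hat{\mathcal U}
=e^{-i\epsilon_{\bm r}\varphi\hat n_{\bm r}}R_{\bm r}c_{\bm r}.
\label{frame}
\end{equation}
In this moving frame the Hamiltonian $\tilde H(t)$ has the form of
Eq.~(\ref{eff}), with the replacement
\begin{equation}
\tilde JG_\mu(\hat m)\to Je^{-i\epsilon_{\bm r}\varphi(t)\hat m}W_\mu(t),
\quad W_\mu=R^\dagger_{\bm r+\mu}R_{\bm r}.
\label{link}
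\end{equation}
The two occupations add because $\epsilon_{\bm r+\mu}=-\epsilon_{\bm r}$. We use
helices $R_{\bm r}=\exp[-i(\bm q\cdot\bm r)\,\bm e\cdot\bm\sigma]$, for which
$W_\mu=\exp(iq_\mu\bm e\cdot\bm\sigma)$ is the same on all parallel bonds. A
helix is imprinted by a gradient pulse, or by a uniform $\pi$ pulse followed by
a Raman $\pi$ pulse, and uniform rotations set its axis $\bm e$. Each cycle
ends with $R_{\bm r}=1$ and $\varphi\in2\pi\mathbb Z$, so the moving frame then
coincides with the laboratory frame.

Take $d=1$ first. For $l=0,\dots,2M-1$, set $\varphi_l=\pi l/M$ and
\begin{equation}
A_l=\frac1{2M}\sum_{p=-M+1}^{M}G(|p|)\,e^{ip\varphi_l}.
\label{dft}
\end{equation}
Fourier inversion gives $\sum_le^{\pm im\varphi_l}A_l=G(m)$ for $0\le m\le M$
and for \emph{either} sign, so both sublattices obtain the same link. The terms
$\pm p$ in Eq.~(\ref{dft}) combine into cosines and $e^{iM\varphi_l}=(-1)^l$,
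so $A_l$ is a real linear combination of $SU(2)$ matrices. Such a combination
is a real quaternion. It can therefore be written as $A_l=|A_l|W^{(l)}$, with
$W^{(l)}\in SU(2)$ and $|A|^2={\rm tr}(A^\dagger A)/2$, and every such
$W^{(l)}$ is produced by a helix. We hold $\varphi=\varphi_l$ and $W=W^{(l)}$
for a time $\kappa|A_l|T$, where $\kappa^{-1}=\sum_l|A_l|$, and pass between
the steps by short pulses. The period average of Eq.~(\ref{link}) is then
exactly $\kappa JG(m)$. Parseval's identity gives $\sum_l|A_l|^2=1$, and the
Cauchy-Schwarz inequality gives $\kappa^{-1}\le\sqrt{2M}$.

For $d>1$ we treat the axes in turn. While axis $\mu$ is treated, each step is
split into two equal halves, with $q_{\mu'}=0$ and $q_{\mu'}=\pi$ for all
$\mu'\neq\mu$. Then $W_{\mu'}=\pm1$ averages to zero, and
$\kappa^{-1}=\sum_{\mu,l}|A_{\mu l}|\le d\sqrt{2M}$. This proves
Eq.~(\ref{strength}). For Eq.~(\ref{chain}) we find $A_0=(1+\cos\theta)/2$,
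$A_1=A_3=i\sigma_z\sin\theta/2$ and $A_2=-(1-\cos\theta)/2$, which yields
Table~\ref{cycle} and Eq.~(\ref{opt}). These pulses conserve each spin
component, so they also apply to hard-core bosons, for which $m\le2$ as well.

The only approximation made in the model (\ref{lab}) is the time average. At
fixed particle number on a finite lattice, let $\Lambda=\max_t\|\tilde H(t)\|$.
Over one period, the true propagator and $e^{-i\hat H_{\rm eff}T}$ each differ
from $1-i\hat H_{\rm eff}T$ by at most $\Lambda^2T^2/2$. After a time
$t\in T\mathbb N$ they therefore differ by at most $\Lambda^2Tt$. For fermions
and hard-core bosons, $\tilde H(t)$ is a sum of nearest-neighbor terms with
bounds independent of $T$. The prethermalization theorems~\cite{Abanin,Mori}
then show that $\hat H_{\rm eff}$ per site is conserved to within $O(T)$,
uniformly in the system size, for times that grow faster than any power of
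$1/T$. If the pulses occupy a fraction $\eta$ of the cycle, the averaged link
changes by at most $2\eta J$ in norm.

We now prove optimality. The most general number-conserving on-site drive of
spin-$1/2$ fermions consists of a potential, a field and an interaction. It
leads to Eq.~(\ref{frame}) with $R_{\bm r}\in U(2)$ and with an independent
phase on each site. Let $\phi$ and $\phi'$ be these phases on the initial and
final sites of a hop, and let $s,s'\in\{0,1\}$ count the other atoms there. In
units of $J$ the averaged link is
\begin{equation}
K_{s's}=\overline{e^{i(\phi's'-\phi s)}W},\qquad W(t)\in U(2).
\end{equation}
A uniform interaction has $\phi=\phi'$, and hence $K_{11}=K_{00}$. In general,
put $W'=e^{i(\phi'-\phi)/2}W$, $f_1=\cos[(\phi+\phi')/2]$ and
$f_2=\sin[(\phi-\phi')/2]$. If $K_{s's}=\kappa G(s+s')$ with $G$ from
Eq.~(\ref{chain}), then
\begin{align}
\overline{f_1W'}&=(K_{10}+K_{01})/2=\kappa,\notag\\
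\overline{f_2W'}&=(K_{00}-K_{11})/2i=\kappa\sigma_z\sin\theta.
\end{align}
The diagonal elements of a unitary matrix have modulus at most one, so
\begin{align}
\kappa(1+\sin\theta)&=\tfrac12\overline{{\rm tr}[(f_1+f_2\sigma_z)W']}\notag\\
&\le\tfrac12\overline{\big(|f_1+f_2|+|f_1-f_2|\big)}\le1.
\end{align}
The last step uses $|f_1+f_2|+|f_1-f_2|=2\max(|f_1|,|f_2|)$. Thus
Eq.~(\ref{opt}) cannot be exceeded.

It remains to prove Eq.~(\ref{nogo}). For fermions the Pauli principle gives
$\int\hat n_\uparrow\hat n_\downarrow dx=\sum_{i<j}\delta(x_i-x_j)$. Hence
$\hat V$ is spin independent and translation invariant, and it commutes with
$\hat F_\pm$ and with $\hat{\mathcal N}$. From
$[\hat{\mathcal N},\hat F_+]=0$ and $[\hat{\mathcal N},\hat F_-]=\hat F_-$ we
obtain
\begin{equation}
d\langle\hat{\mathcal N}\rangle/dt
=\Omega\,{\rm Im}\big(e^{2i\omega t}\langle\hat F_-\rangle\big).
\label{rate}
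\end{equation}
Clearly $|\langle\hat F_-\rangle|\le N/2$. The interaction drops out of
$d\langle\hat F_-\rangle/dt=i\langle[\hat H_{\rm c},\hat F_-]\rangle$. The
kinetic term contributes through
$[p^2,e^{-2ik_{\rm r}x}]=-2k_{\rm r}\{p,e^{-2ik_{\rm r}x}\}$, which gives at
most $2k_{\rm r}vN$ in modulus. The detuning and Raman terms give at most
$|\delta|N$ and $\Omega N$. Integrating Eq.~(\ref{rate}) once by parts yields
Eq.~(\ref{nogo}).

\textit{Exact Solution in One Dimension.} For $\bm b=0$, Eq.~(\ref{chain})
belongs to the class of models solved by Schulz and Shastry~\cite{Schulz}, and
we use their transformation. What is new here is its realization at all
fillings. For comparison, the uniform-interaction scheme of
Ref.~\cite{Cardarelli} maps to an anyonic chain only when hops with $m=2$ are
neglected. Let $\hat{\mathcal V}=e^{i\theta\hat\Phi}$, with
\begin{equation}
\hat\Phi=\sum_jj(\hat n_{j\uparrow}-\hat n_{j\downarrow})
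-\sum_{i,j}{\rm sgn}(i-j)\,\hat n_{i\uparrow}\hat n_{j\downarrow}.
\end{equation}
Moving an atom of spin $\sigma$ from $j$ to $j+r$ changes $\hat\Phi$ by
$\sigma(r-\hat Y_r)$, where
$\hat Y_r=\hat n_{j\bar\sigma}+2\sum_{j<i<j+r}\hat n_{i\bar\sigma}
+\hat n_{j+r,\bar\sigma}$ and $\bar\sigma=-\sigma$. Since $\hat Y_1$ counts the
other atoms on the bond, we have
$\hat H_{\rm eff}=\hat{\mathcal V}\hat H_{\rm Hub}\hat{\mathcal V}^\dagger$,
where $\hat H_{\rm Hub}$ is the ordinary Hubbard chain. At $U=0$ the two spins
of $\hat H_{\rm Hub}$ are independent, so in the bulk
\begin{equation}
C_\sigma(r)\equiv\langle c^\dagger_{j\sigma}c_{j+r,\sigma}\rangle
=C_0(r)\,\big\langle e^{i\sigma\theta(r-\hat Y_r)}\big\rangle_0.
\label{corr}
\end{equation}
For fermions $C_0=\sin(\pi\nu r)/\pi r$. For hard-core bosons $C_0$ is positive
and decays as $r^{-1/2}$~\cite{Ovchinnikov}. In both cases
$C_0(1)=\sin(\pi\nu)/\pi$, and the average $\langle\cdots\rangle_0$ is that of
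a free Fermi sea. Because $\hat Y_1\in\{0,1,2\}$, we have
$\langle\sin[\theta(1-\hat Y_1)]\rangle_0=(1-n)\sin\theta$. Then
$\chi=\sum_\sigma\sigma\,{\rm Im}\,C_\sigma(1)$ gives Eq.~(\ref{chi1}).

For large $r$ we use the Fisher-Hartwig theorem~\cite{Deift,Abanov}. If
$\hat N_\ell$ counts the free fermions on $\ell$ consecutive sites and
$|\gamma|<\pi$, it states that
$Z_\ell=\langle e^{-i\gamma\hat N_\ell}\rangle_0
=z\,e^{-i\gamma\nu\ell}\ell^{-\gamma^2/2\pi^2}[1+o(1)]$ with $z>0$. We set
$\gamma=2\sigma\theta$. On the two end sites we write
$e^{-i\sigma\theta\hat n}=a^*+a\,e^{-i\gamma\hat n}$, with
$a=e^{i\sigma\theta/2}/[2\cos(\theta/2)]$. This gives
$\langle e^{-i\sigma\theta\hat Y_r}\rangle_0
=a^{*2}Z_{r-1}+2|a|^2Z_r+a^2Z_{r+1}$, and therefore
\begin{equation}
C_\sigma(r)=z'\,C_0(r)\,e^{i\sigma\theta(1-n)r}\,r^{-2\theta^2/\pi^2}[1+o(1)],
\end{equation}
where $z'=z\cos^2[\theta(1-n)/2]/\cos^2(\theta/2)>0$. The wave numbers of this
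asymptotic form are those of Eq.~(\ref{momenta}). The extra power of $r$ comes
from the density fluctuations of the gauge field, and mean-field theory misses
it.

\textit{Exact $Z_2$ Symmetry.} For fermions, let $\mathcal C$ be the unitary
particle-hole transformation
$c_{\bm r}\to\epsilon_{\bm r}\,i\sigma_y(c_{\bm r}^\dagger)^{\rm T}$. It
preserves the spin, and maps $\hat n\to2-\hat n$ and
$\hat D\to\hat D+1-\hat n$. For a function $f$ on the bond
$(\bm r,\bm r')$ we have
$c_{\bm r'}f(4-\hat m)c^\dagger_{\bm r}=-c^\dagger_{\bm r}f(2-\hat m)c_{\bm r'}$.
Together with $\sigma_yG^{\rm T}\sigma_y=G^\dagger$, this shows that
$\mathcal C$ maps $G_\mu(m)\to G_\mu(2-m)$. Let $\mathcal P$ be the reflection
$y\to-y$ without any spin rotation, which maps $G_y\to G_y^\dagger$.
Equation~(\ref{plane}) obeys $G_y(2-m)^\dagger=G_y(m)$, so on $N_{\rm s}$ sites
\begin{equation}
(\mathcal{CP})\hat H_{\rm eff}(\mathcal{CP})^{-1}
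=\hat H_{\rm eff}+U(N_{\rm s}-\hat N).
\end{equation}
The chirality operator is
\begin{equation}
\hat\chi=\frac1{2N_{\rm s}}\sum_{\bm r}
\big[c^\dagger_{\bm r+y}(-i\sigma_x)c_{\bm r}+{\rm h.c.}\big].
\end{equation}
It is even under $\mathcal C$ and odd under $\mathcal P$, which proves
Eq.~(\ref{odd}). At half filling $\mathcal{CP}$ is a symmetry of the many-body
Hamiltonian, and no tuning of $\theta$ is needed.

The same argument applies to Eq.~(\ref{chain}), where the symmetry even
survives at finite frequency. In step $l$ of Table~\ref{cycle}, $\mathcal C$
multiplies the link (\ref{link}) by
$e^{2i\epsilon_{\bm r}\varphi_l}=(-1)^l$. A reflection about the central site
replaces $W^{(l)}$ by $W^{(l)\dagger}=(-1)^lW^{(l)}$. The two signs cancel in
every step, so at half filling $\mathcal{CP}$ commutes with the exact Floquet
operator for every $T$.

To show that the reversal is not vacuous, we prove Eq.~(\ref{sign}). Write
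$\hat H_{\rm eff}=\hat H_0+\hat H_1+U\sum_{\bm r}\hat D_{\bm r}$, where
$\hat H_0$ is the free Hamiltonian with links $G_\mu(0)$. Then $\hat H_1$ is a
sum over $y$ bonds of $-\tilde J(\hat O+\hat O^\dagger)$, where
$\hat O=c^\dagger_{\bm r'}[G_y(\hat m)-G_y(0)]c_{\bm r}$ has norm at most $4$.
Since $\hat O$ vanishes for $m=0$, we have
$\hat O=\hat P_{\bm r}\hat O\hat D_{\bm r}+\hat D_{\bm r'}\hat O\hat P_{\bm r}$,
where $\hat P_{\bm r}$ projects on single occupancy. With
$\mathcal D=\sum_{\bm r}\langle\hat D_{\bm r}\rangle$, the Cauchy-Schwarz
inequality gives $|\langle\hat H_1\rangle|\le16\tilde J\sqrt{N\mathcal D}$.
Minimizing over $\mathcal D$, we find in any state
\begin{equation}
\langle\hat H_{\rm eff}\rangle\ge\langle\hat H_0\rangle-64N\tilde J^2/U.
\label{lower}
\end{equation}

For an upper bound on the ground-state energy, note that on the diagonal
$k_x=k_y=k$ the lower band of $\hat H_0$ is
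$-2\tilde J(2\cos\theta\cos k+\sqrt2\sin\theta|\sin k|)$. Its minimum is
$-2\tilde J\rho$. Let $\ell$ be the largest integer below $n^{-1/2}$, so that a
large lattice contains $N$ disjoint $\ell\times\ell$ boxes. In each box we
place one atom in the minimizing Bloch state, multiplied by the envelope
$\prod_\mu\sin[\pi r_\mu/(\ell+1)]$. This state has no double occupancy, so its
energy is
\begin{equation}
-2N\tilde J\rho\cos\frac{\pi}{\ell+1}\le-2N\tilde J(\rho-\pi^2n),
\label{upper}
\end{equation}
where we used $\rho\le2$. On the other hand,
$\hat H_0+2\tilde JN_{\rm s}\sin\theta\,\hat\chi$ is a one-body operator with
dispersion $-2\tilde J[\cos(k_x-\theta\sigma_y)+\cos\theta\cos k_y]$. It is
therefore at least $-2N\tilde J(1+\cos\theta)$. Combining this with
Eqs.~(\ref{lower}) and (\ref{upper}) proves Eq.~(\ref{sign}).

Finally, to first order in $\beta$ we have
$\chi=-\beta\langle\hat\chi\hat H_{\rm eff}\rangle_{\beta=0}$, where each
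orbital is occupied independently with probability $\nu$. Only a hop followed
by its reverse contributes. It has weight $\nu(1-\nu)$ for each spin, and $m$
is binomially distributed with mean $2\nu$. Hence
$\chi=2\beta\tilde J\nu(1-\nu)\langle\sin[\theta(1-m)]\rangle$, which is
Eq.~(\ref{hot}).

\textit{Outlook.} The price of this generality is a lattice with an interaction
that distinguishes two sublattices. Optical control of the scattering length
offers one route~\cite{Yamazaki,ClarkOpt}. Since only phases modulo $2\pi$
matter, a uniform scattering length also suffices for $U=0$, if the sublattices
are confined differently. For example, if their on-site interactions are in the
ratio $5:3$, one pulse gives the phases
$(5\pi/2,3\pi/2)\equiv(\pi/2,-\pi/2)$ needed in Table~\ref{cycle}. The pulses
must be short compared with $1/J$ and slow compared with the band gap. We have
not estimated atom loss or interband heating for a particular species.

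Several questions remain open. We have proved optimality only for fermions in
one dimension, and we have not solved the soft-core Bose gas. In two dimensions
we have not shown that $n=1$ is the only zero of the ground-state chirality. It
will be particularly interesting to learn whether the $Z_2$ symmetry breaks
spontaneously at half filling, in which case the gas would choose its own
chirality.

\end{document}
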